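\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Subgroups of the structure groups of solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group embeds in the structure group of a finite involutive non-degenerate
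set-theoretic solution of the Yang--Baxter equation if and only if it is a
solvable Bieberbach group. The solution can be chosen indecomposable. The
proof rests on a construction that extends every free affine action of a
finite solvable group on a finite abelian group of square-free exponent to a
finite left brace. If infinite solutions are allowed, the groups that embed
are exactly those acting freely on a CAT(0) cube complex.
\end{abstract}

\section{Introduction}

The Yang--Baxter equation goes back to work of Yang \cite{Yang} and Baxter
\cite{Baxter} on exactly solvable models. Drinfeld \cite{Drinfeld} proposed to
study its set-theoretic solutions. In braid form, these are the pairs $(X,r)$,
with $X$ a set and $r\colon X\times X\to X\times X$ a map, such that
$$(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).$$

The theory of the involutive non-degenerate solutions was founded by
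Gateva-Ivanova and Van den Bergh \cite{GIVdB} and by Etingof, Schedler and
Soloviev \cite{ESS}. It is organized around two groups, the structure group
$G(X,r)$ and its quotient $\mathcal G(X,r)$, the permutation group. For finite
$X$, these papers prove two basic theorems. The group $G(X,r)$ is a Bieberbach
group, that is, it is finitely generated, torsion-free and abelian-by-finite
\cite{GIVdB}. It is also solvable \cite{ESS}.

Ced\'o, Jespers and del R\'io \cite{CJR} proposed to classify the solutions by
first finding the groups that occur. Both groups carry the structure of a left
brace in the sense of Rump \cite{Rump}, and Bachiller, Ced\'o and Jespers
\cite{BCJ} showed how to recover all the solutions from the left brace
$\mathcal G(X,r)$. This leaves the problem of deciding which restrictions the
Yang--Baxter equation places on the two groups. For the restrictions that pass
to subgroups, the problem has two parts:
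\begin{enumerate}[1.]
\item Find the subgroups of the permutation groups of finite solutions.
\item Find the subgroups of the structure groups of finite solutions.
\end{enumerate}
The first part is solved in \cite{CJR}: they are the finite solvable groups.
(Not every such group is itself a permutation group of a solution, as
Bachiller \cite{Bachiller} proved.)

In this article we solve the second part, by proving a converse to the two
theorems above. \emph{Every solvable Bieberbach group embeds in the structure
group of a finite indecomposable solution} (Theorem~\ref{main}). It follows
that the solvable subgroups of Garside groups are exactly the solvable
Bieberbach groups. We also solve the problem without the finiteness
assumption. \emph{A group embeds in the structure group of some solution if
and only if it acts freely on a CAT(0) cube complex} (Theorem~\ref{infinite}).

The main step is a result on finite left braces. A left brace amounts to a
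group acting freely and transitively, by affine maps, on an abelian group. We
show that \emph{every free affine action of a finite solvable group on a
finite abelian group of square-free exponent is contained in a finite left
brace} (Theorem~\ref{completion}). In particular, every semiregular subgroup
of $\mathrm{AGL}(n,p)$ extends to a regular subgroup of some
$\mathrm{AGL}(m,p)$.

We recall what was known about the second part. The structure group of a
finite multipermutation solution is poly-$\Z$ \cite[Proposition~8.2.12]{JO},
and this property characterizes such solutions \cite{BCV}. A non-trivial
Bieberbach group with finite abelianization therefore cannot be reached
through multipermutation solutions, such as those that come from iterated
wreath products of cyclic groups. Jespers and Okni\'nski
\cite[Example~8.2.14]{JO} found one such group, the Hantzsche--Wendt (or
Promislow) group, inside the structure group of a solution with four elements.
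Acri, Lutowski and Vendramin \cite{ALV} located it in many other structure
groups, and a family of square-free solutions whose structure groups are not
poly-$\Z$ appears in \cite{BCJO}. The related problem of finding left brace
structures on crystallographic groups is studied in \cite{LSZ}. We know of no
earlier embedding theorem for general solvable Bieberbach groups.

Several ingredients of our proofs are borrowed. The use of wreath products
comes from \cite{CJR}, and the passage from a left brace to a solution from
\cite{BCJ}. Regular affine groups in which one coordinate is translated by an
amount depending on another coordinate were used by Heged\H{u}s \cite{Hegedus}
and by Catino, Colazzo and Stefanelli \cite{CCS}. We also use Higman's
linearization trick \cite{Higman}. The new step is Lemma~\ref{pencil},
together with its use in the proof of Theorem~\ref{completion}.

Section~2 fixes notation and collects the known facts that we need. In
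Section~3 we construct the left braces, and in Section~4 we use them to embed
solvable Bieberbach groups. Section~5 treats solutions of arbitrary
cardinality. Section~6 contains consequences and examples, and shows that
``subgroup'' cannot be replaced by ``retract'' in Theorem~\ref{main}.

\section{Preliminary results}

A set-theoretic solution $r(x,y)=(\sigma_x(y),\gamma_y(x))$ is involutive if
$r^2=\id$, and non-degenerate if all the maps $\sigma_x$ and $\gamma_y$ are
bijective.

\paragraph{Convention:} From now on, a \emph{solution} is an involutive
non-degenerate set-theoretic solution on a non-empty set.

\bigskip
The structure group and the permutation group of a solution are
$$G(X,r)=\langle X\mid xy=\sigma_x(y)\gamma_y(x)\rangle,\qquad
\mathcal G(X,r)=\langle\sigma_x\mid x\in X\rangle\leq\Sym_X .$$
The solution is \emph{indecomposable} if $\mathcal G(X,r)$ is transitive on $X$.

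\begin{definition}
A \emph{left brace} is an abelian group $(B,+)$ with a second group operation
$(a,b)\mapsto ab$ such that $a(b+c)+a=ab+ac$ for all $a,b,c\in B$.
\end{definition}

The maps $\lambda_a(b)=ab-a$ define an action of $(B,\cdot)$ on $(B,+)$ by
automorphisms. Its kernel is the socle $\Soc(B)$. The group $G(X,r)$ is the
multiplicative group of a left brace whose additive group is the free abelian
group $\Z^{(X)}$. The maps $\lambda_g$ permute the basis $X$, and the quotient
by the socle is $\mathcal G(X,r)$; see \cite{ESS} and \cite[Section~2]{BCJ}.
The way back is given by the following result.

\begin{proposition}[{\cite[Proposition~2.3 and its proof]{BCJ}}]\label{bcj}
Let $B$ be a left brace whose multiplicative group acts faithfully on a
non-empty set $Y$, and hence on $\Z^{(Y)}$. Let
$\rho\colon\Z^{(Y)}\to(B,+)$ be a surjective homomorphism with
$\rho(bu)=\lambda_b(\rho(u))$ for all $b$ and $u$. Then the maps
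$\sigma_x(y)=\rho(x)y$ define a solution $(Y,s)$ with
$\mathcal G(Y,s)\cong B$. Its structure group is $\Z^{(Y)}$ with the product
$$u\cdot v=u+\rho(u)v .$$
\end{proposition}

Suppose that a left brace $A$ has additive group $\Z^{(Y)}$, with
$Y\neq\emptyset$, and that all the maps $\lambda_a$ permute $Y$. Taking
$B=A/\Soc(A)$, we see that $(A,\cdot)$ is the structure group of a solution
on $Y$.

A map between abelian groups is \emph{affine} if it is the sum of a
homomorphism and a constant. We write an affine action of a group $H$ on an
abelian group $M$ as
$$h\circ x=\lambda_h(x)+\pi(h).$$
Then $\lambda$ makes $M$ an $H$-module, and $\pi$ is a $1$-cocycle:
$\pi(gh)=\pi(g)+\lambda_g(\pi(h))$. Conversely, a module and a $1$-cocycle
define an affine action. The action is \emph{free} if no element $h\neq1$ has
a fixed point, and \emph{regular} if it is free and transitive. We write
$[H,M]$ for the subgroup generated by the elements $\lambda_h(x)-x$.

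\begin{definition}
A \emph{free pair} $(H,M)$ is a finite group $H$ with a free affine action on
a finite abelian group $M$. It \emph{embeds} in a free pair $(H',M')$ if there
are injective homomorphisms $j\colon H\to H'$ and $i\colon M\to M'$ with
$i(h\circ x)=j(h)\circ i(x)$ for all $h\in H$ and $x\in M$.
\end{definition}

A finite left brace $B$ gives a free pair $(B,B)$, with $a\circ b=ab$. We say
that $B$ \emph{contains} $(H,M)$ if $(H,M)$ embeds in $(B,B)$. We then regard
$H$ as a subgroup of $(B,\cdot)$ and $M$ as a subgroup of $(B,+)$. The two
meanings of $\lambda_h$ agree on $M$, and $h=\pi(h)\in M$ for all $h\in H$.

If a group $B$ acts regularly by affine maps on an abelian group $A$, then
$\pi\colon B\to A$ is bijective. Pulling back the addition makes $B$ a left
brace, and $\pi$ carries left multiplication to the given action
\cite{ESS,Rump}.

Finally, a Bieberbach group $\Gamma$ has a largest abelian normal subgroup
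$\Lambda$. It is free abelian of finite rank, and the \emph{holonomy group}
$\Gamma/\Lambda$ is finite. The group $\Gamma$ acts freely by affine maps on
$\Lambda\otimes\Q$, with $\Lambda$ acting by translations; see \cite{Charlap}.

\section{Construction of left braces}

If a finite left brace contains $(H,M)$, then $H$ is solvable, because the
multiplicative group of a finite left brace is solvable
\cite[Theorem~2.15]{ESS}. For square-free exponent there is no other
obstruction.

\begin{theorem}\label{completion}
Let $(H,M)$ be a free pair with $H$ solvable, and suppose that $NM=0$ for a
square-free positive integer $N$. Then $(H,M)$ is contained in a finite left
brace $B$ with $N(B,+)=0$.
\end{theorem}

The case $N=1$ is trivial. In the rest of the proof we assume $N>1$ and put
$R=\Z/N\Z$. If $G$ acts by affine maps on an $R$-module $M$, we make
$\widehat M=R\oplus M$ an $RG$-module by
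$$g(t,x)=(t,\lambda_g(x)+t\pi(g)).$$
We put $\deg(t,x)=t$ and $\hat x=(1,x)$. Thus $\deg$ is $G$-invariant and
$g\hat x=\widehat{g\circ x}$.

We first replace $H$ by a group that has some left brace structure. This
structure need not be related to $M$.

\begin{lemma}\label{enlarge}
A pair $(H,M)$ as in Theorem~\ref{completion} embeds in a free pair $(G,M')$,
where $NM'=0$ and $G$ is the multiplicative group of a finite left brace with
$N(G,+)=0$.
\end{lemma}

\begin{proof}
Since $|H|$ divides $|M|$, every prime divisor of $|H|$ divides $N$. Following
\cite{CJR}, we show by induction on $|H|$ that a finite solvable group with
this property embeds in such a group $G$. If $H\neq1$, let $H_1$ be a normal
subgroup of prime index $p$, and embed it in such a group $G_1$. By the
Kaloujnine--Krasner theorem, $H$ embeds in $G=G_1\wr\Z/p\Z$. This group acts
regularly by affine maps on $(G_1,+)^p\oplus\Z/p\Z$. The base group acts
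coordinatewise, and the generator of $\Z/p\Z$ permutes the first $p$
coordinates cyclically and adds $1$ to the last one.

Consider the induced module $J=RG\otimes_{RH}\widehat M$, with
$\deg(g\otimes v)=\deg v$, and let $e=1\otimes\hat0$. Let $M'$ be the kernel
of $\deg$ on $J$, with the affine action $g\circ x=g(e+x)-e$. The map
$x\mapsto1\otimes(0,x)$ from $M$ to $M'$ is injective and commutes with the
affine actions of $H$.

It remains to prove freeness. Suppose that $g\in G$ has prime order $p$ and
fixes an element $\sum_uu\otimes v_u$ of degree $1$, where $u$ runs over a
left transversal of $H$. Then $\deg v_u$ is constant on the orbits of
$\langle g\rangle$ on $G/H$. Since $p$ divides $N$ and the degrees add up to
$1$, there is a $u$ with $guH=uH$ and $\deg v_u\not\equiv0\pmod p$. The
element $h=u^{-1}gu\in H$ fixes $v_u$. It also fixes
$\sum_{k=0}^{p-1}h^k\hat0$, which has degree $p$. Some integral combination of
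these two vectors has degree $1$, so $h$ has a fixed point on $M$. This is a
contradiction.
\end{proof}

The group $G$ now has two affine actions: a free one that we want to keep, and
a regular one on $(G,+)$. We write $\widehat G$ for the module associated with
the second. The next lemma transfers the degree from one module to the other
by a change of coordinates that depends on a point of $M$.

\begin{lemma}\label{pencil}
Let $G$ be a finite left brace and $(G,M)$ a free pair, with $N(G,+)=0$ and
$NM=0$. There are a finite $RG$-module $W$ and an affine map
$P\colon M\to\End_R(U)$, where $U=\widehat G\oplus\widehat M\oplus W$, such
that the following hold for all $x\in M$.
\begin{enumerate}[(i)]
\item $P(x)$ is bijective.
\item $P(g\circ x)(gu)=gP(x)(u)$ for all $g\in G$ and $u\in U$.
\item If $P(x)(a,v,w)=(a',v',w')$, then $\deg v'=\deg a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a function $\varepsilon\colon M\to R$ that is a sum of
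products of affine functions and satisfies
\begin{equation}\label{unity}
\sum_{g\in G}\varepsilon(g^{-1}\circ x)=1\qquad\text{for all }x\in M.
\end{equation}
Write $R=\prod_{p\mid N}\F_p$ and $M=\prod_{p\mid N}M_p$. The action of $G$ is
the product of affine actions on the $\F_p$-vector spaces $M_p$. An element of
order $p$ fixes a point of $M_q$ for each $q\neq p$, namely the barycentre of
an orbit. Hence it has no fixed point on $M_p$, and the stabilizer $G_y$ of
any $y\in M_p$ has order prime to $p$.

Choose one point $y$ in each orbit on $M_p$. Let
$\varepsilon_p\colon M_p\to\F_p$ take the value $|G_y|^{-1}$ at each chosen
point $y$, and the value $0$ elsewhere. Then
$\sum_g\varepsilon_p(g^{-1}\circ x_p)=1$ for all $x_p\in M_p$. Every function
$M_p\to\F_p$ is polynomial, so $\varepsilon_p$ is a sum of non-empty products
of affine functions. Regarding each $\F_p$ as an ideal of $R$, we take
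$\varepsilon(x)=\sum_p\varepsilon_p(x_p)$.

Next we linearize $\varepsilon$. We claim that there are a finite $R$-module
$W_0$, an element $b_0\in W_0$, a linear map $c_0\colon W_0\to R$ and an
affine map $S_0\colon M\to\End_R(W_0)$ with invertible values, such that
\begin{equation}\label{linear}
\varepsilon(x)=c_0(S_0(x)^{-1}b_0).
\end{equation}
Direct sums reduce the claim to the case of a product $f_1\cdots f_k$ of
affine functions. In that case let $W_0$ be free with basis $e_0,\dots,e_k$,
and put
$$S_0(x)e_{i-1}=e_{i-1}-f_i(x)e_i\quad(1\le i\le k),\qquad S_0(x)e_k=e_k.$$
Then $S_0(x)^{-1}e_0=\sum_{i=0}^kf_1(x)\cdots f_i(x)e_i$. So we take
$b_0=e_0$, and let $c_0$ be the coefficient of $e_k$.

Let $W=\Map(G,W_0)$, with $(gw)(h)=w(g^{-1}h)$. Let $b\in W$ be the constant
function with value $b_0$, and define
$$(S(x)w)(h)=S_0(h^{-1}\circ x)\,w(h),\qquad
c(w)=\sum_{h\in G}c_0(w(h))\,\hat h\in\widehat G .$$
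Then $b$ is fixed by $G$, the map $c$ is a homomorphism of $RG$-modules, $S$
is affine with invertible values, and $S(g\circ x)(gw)=gS(x)w$. By
(\ref{unity}) and (\ref{linear}),
\begin{equation}\label{one}
\deg c(S(x)^{-1}b)=1\qquad\text{for all }x\in M.
\end{equation}

Now define
$$P(x)(a,v,w)=\bigl(a-c(w),\ v+\delta\hat x,\ S(x)w-\delta b\bigr),
\qquad\text{where }\delta=\deg a-\deg v .$$
This is linear in $(a,v,w)$ and affine in $x$. Property (ii) follows from the
equivariance of each term. Property (iii) holds because
$\deg(v+\delta\hat x)=\deg v+\delta=\deg a$.

To prove (i), suppose that $P(x)(a,v,w)=0$. Then
$$w=\delta S(x)^{-1}b,\qquad a=c(w),\qquad v=-\delta\hat x .$$
By (\ref{one}) we have $\deg a=\delta$, while $\deg v=-\delta$. Thus
$\delta=\deg a-\deg v=2\delta$, so $\delta=0$ and $(a,v,w)=0$. Since $U$ is
finite, $P(x)$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{completion}]
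By Lemma~\ref{enlarge}, it suffices to treat a pair $(G,M)$ as in
Lemma~\ref{pencil}. Take $U$ and $P$ from that lemma, and let
$\mathcal U=\Map(M,U)$. Let $E=M\rtimes G$ be the semidirect product with
respect to the linear action $\lambda$ on $M$. An element $e=(t,g)\in E$ acts
affinely on $M$ and linearly on $\mathcal U$ by
$$e\circ x=t+g\circ x,\qquad (e\xi)(t+\lambda_g(z))=g\,\xi(z).$$
For $x\in M$, define an automorphism $\widetilde P(x)$ of $\mathcal U$ by
$$(\widetilde P(x)\xi)(z)=P(x-z)\,\xi(z).$$
It depends affinely on $x$. We have $e\circ x-(t+\lambda_g(z))=g\circ(x-z)$,
so Lemma~\ref{pencil}(ii) gives
\begin{equation}\label{equiv}
\widetilde P(e\circ x)(e\xi)=e\,\widetilde P(x)\xi .
\end{equation}

Let $\alpha(\xi)\in\widehat G$ and $\beta(\xi)\in\widehat M$ be the first two
components of $\sum_{z\in M}\xi(z)$. Then $\alpha(e\xi)=g\alpha(\xi)$, and
Lemma~\ref{pencil}(iii) gives
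\begin{equation}\label{degree}
\deg\beta(\widetilde P(x)\xi)=\deg\alpha(\xi).
\end{equation}
In particular, $K=\Ker(\alpha)$ is $E$-invariant. The group $B=K\rtimes E$
acts on the set
$$\Omega'=\{(x,\zeta)\in M\times\mathcal U\mid\deg\alpha(\zeta)=1\}$$
by $(\xi,e)(x,\zeta)=(e\circ x,\ \xi+e\zeta)$.

This action is regular. Indeed, let $(x,\zeta),(x',\zeta')\in\Omega'$, and
write $\alpha(\zeta)=\hat h$ and $\alpha(\zeta')=\widehat{h'}$ with
$h,h'\in G$. For $e=(t,g)$, the element $\xi=\zeta'-e\zeta$ lies in $K$ if and
only if $gh=h'$. This determines $g$, and then the equation $e\circ x=x'$
determines $t$.

We now change coordinates. By (\ref{degree}), the map
$(x,\zeta)\mapsto(x,\widetilde P(x)\zeta)$ is a bijection from $\Omega'$ onto
$$\Omega=\{(x,\eta)\in M\times\mathcal U\mid\deg\beta(\eta)=1\}.$$
By (\ref{equiv}), the resulting regular action of $B$ on $\Omega$ is
\begin{equation}\label{action}
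(\xi,e)(x,\eta)=\bigl(e\circ x,\ \widetilde P(e\circ x)\xi+e\eta\bigr).
\end{equation}
For fixed $(\xi,e)$, the right-hand side is still an affine function of
$(x,\eta)$.

For $x\in M$, let $\eta_x\in\mathcal U$ take the value $(0,\hat x,0)$ at $z=0$
and vanish elsewhere. The map $\kappa(x)=(x,\eta_x)$ is affine and injective,
and it takes values in $\Omega$. Identify $g\in G$ with $(0,(0,g))\in B$. Then
$g\eta_x=\eta_{g\circ x}$, and so $g\kappa(x)=\kappa(g\circ x)$.

The set $\Omega$ is a coset of the subgroup $A=\Omega-\kappa(0)$ of
$M\times\mathcal U$, and $NA=0$. After translation by $-\kappa(0)$, the group
$B$ acts regularly by affine maps on $A$, and $x\mapsto\kappa(x)-\kappa(0)$
embeds $(G,M)$ in $(B,A)$. The corresponding left brace structure on $B$ has
the required properties.
\end{proof}

In summary, one enlarges $H$ to an iterated wreath product $G$, chooses a
polynomial function $\varepsilon$ satisfying (\ref{unity}), and linearizes it.
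The left brace is then given explicitly by (\ref{action}).

\begin{example}\label{small}
Let $p$ be a prime and $\omega\in\F_{p^2}\setminus\F_p$. The group
$Q_p=(\F_{p^2},+)$ acts freely on $V_p=\F_p\oplus\F_{p^2}$ by
$$a\circ(t,y)=(t,\ y+a(t+\omega)).$$
Here $\pi(Q_p)=0\oplus\F_{p^2}=[Q_p,V_p]$. Let $B$ be a left brace containing
this pair. Put $B^{(1)}=B$, and let $B^{(k+1)}$ be the additive subgroup
generated by the elements $\lambda_a(b)-b$ with $a\in B^{(k)}$ and $b\in B$.
By induction, $Q_p\subseteq B^{(k)}$ for all $k$. So in general the left brace
of Theorem~\ref{completion} cannot be chosen right nilpotent.
\end{example}

\section{Structure groups of finite solutions}

\begin{theorem}\label{main}
The following conditions on a group $\Gamma$ are equivalent.
\begin{enumerate}[(a)]
\item $\Gamma$ embeds in the structure group of a finite solution.
\item $\Gamma$ embeds in the structure group of a finite indecomposable solution.
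\item $\Gamma$ is a solvable Bieberbach group.
\end{enumerate}
In (a) one can arrange that the orders of the permutation group and of the
holonomy group of $\Gamma$ have the same prime divisors. In (b) one can
arrange that the permutation group acts regularly.
\end{theorem}

Fix a Bieberbach group $\Gamma$. Let $\Lambda$ be its largest abelian normal
subgroup, of rank $n$, and let $H=\Gamma/\Lambda$. We write $\bar\gamma$ for
the image in $H$ of $\gamma\in\Gamma$, and $N$ for the product of the distinct
primes dividing $|H|$.

We use the Kaloujnine--Krasner embedding in the form of a cocycle. Let
$L=\Map(H,\Lambda)$, written additively, with $(hf)(u)=f(h^{-1}u)$. This is a
free $\Z H$-module of rank $n$. Choose a set-theoretic section
$\tau\colon H\to\Gamma$ with $\tau(1)=1$, and define $d\colon\Gamma\to L$ by
$$d(\gamma)(u)=\tau(u)^{-1}\,\gamma\,\tau(\bar\gamma^{-1}u).$$
Then
\begin{equation}\label{cocycle}
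d(\gamma\gamma')=d(\gamma)+\bar\gamma\,d(\gamma').
\end{equation}
For $\mu\in\Lambda$ we have $d(\mu)(1)=\mu$ and
$d(\gamma\mu\gamma^{-1})=\bar\gamma d(\mu)$. Hence $d$ maps $\Lambda$
isomorphically onto a submodule of $L$ that is a direct summand as an abelian
group. So $M_0=L/d(\Lambda)$ is a torsion-free $H$-module, and $d$ induces a
$1$-cocycle $\pi\colon H\to M_0$. Let $M=M_0/NM_0$, with the induced affine
action of $H$.

\begin{lemma}\label{free}
$(H,M)$ is a free pair.
\end{lemma}

\begin{proof}
Suppose that $h\in H$ has prime order $p$ and fixes a point of $M$. Then
$\pi(h)=(h-1)x+py$ for some $x,y\in M_0$. Let $\nu=1+h+\dots+h^{p-1}$. Since
$\nu\pi(h)=\pi(h^p)=0$, we get $p\nu y=0$, and so $\nu y=0$. Therefore
$py=(p-\nu)y\in(h-1)M_0$, and $\pi(h)\in(h-1)M_0$.

By (\ref{cocycle}), $d(\mu\gamma)=d(\mu)+d(\gamma)$ for $\mu\in\Lambda$. So
some lift $\gamma$ of $h$ satisfies $d(\gamma)\in(h-1)L$. Then
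$d(\gamma^p)=\nu d(\gamma)=0$. As $\gamma^p\in\Lambda$, this gives
$\gamma^p=1$, which is impossible in a torsion-free group.
\end{proof}

\begin{lemma}\label{lift}
Let $B$ be a finite left brace containing $(H,M)$, and let $(Y,s)$ be a finite
solution obtained from $B$ as in Proposition~\ref{bcj}. If $H$ has at least
$n$ regular orbits on $Y$, then $\Gamma$ embeds in $G(Y,s)$.
\end{lemma}

\begin{proof}
Let $q\colon L\to M\subseteq B$ be the natural map. Since $L$ is a free
$\Z H$-module and $\rho$ is surjective, there is a homomorphism of $H$-modules
$\varphi_0\colon L\to\Z^{(Y)}$ with $\rho\varphi_0=q$. The $n$ regular orbits
give an injective homomorphism of $H$-modules $\varphi_1\colon L\to\Z^{(Y)}$.

Put $\varphi=\varphi_0+k|B|\varphi_1$ with $k\in\Z$. Then $\rho\varphi=q$.
Some maximal minor of $\varphi$ is a non-zero polynomial in $k$, so we can
choose $k$ such that $\varphi$ is injective.

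Define $f(\gamma)=\varphi(d(\gamma))$. In $B$ we have
$\rho(f(\gamma))=q(d(\gamma))=\bar\gamma\circ0=\bar\gamma$. By
Proposition~\ref{bcj} and (\ref{cocycle}),
$$f(\gamma)\cdot f(\gamma')=\varphi(d(\gamma))+\bar\gamma\,\varphi(d(\gamma'))
=f(\gamma\gamma').$$
Thus $f\colon\Gamma\to G(Y,s)$ is a homomorphism. If $f(\gamma)=0$, then
$\bar\gamma=1$ and $d(\gamma)=0$, so $\gamma=1$.
\end{proof}

To obtain indecomposable solutions, we need a refinement of
Theorem~\ref{completion}.

\begin{lemma}\label{orbit}
If $H$ is solvable, then $(H,M)$ is contained in a finite left brace $B$ such
that $|B:H|\geq n$ and $(B,+)$ is generated by a single orbit
$\{\lambda_b(m)\mid b\in B\}$.
\end{lemma}

\begin{proof}
Let $(Q,V)$ be the direct product of the pairs $(Q_p,V_p)$ of
Example~\ref{small} over the primes $p\mid N$. Then $|Q|=N^2$ and
$\pi(Q)=[Q,V]$. Let $H_1=H\times Q$ act on $M_1=\Map(Q,M)\oplus V$ by
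$$(h,a)\circ(f,v)=\bigl(u\mapsto h\circ f(u-a),\ a\circ v\bigr).$$
If $a\neq0$ this moves $v$, and if $a=0$ and $h\neq1$ it moves $f$. So
$(H_1,M_1)$ is a free pair, and $(H,M)$ embeds in it through the constant
functions. The submodule $D=[H_1,M_1]$ contains $[Q,V]$ and all the functions
$f$ with $\sum_uf(u)=0$. The latter include the constant functions. Hence $D$
contains $M$ and $\pi(H_1)$.

Choose a prime $\ell$ greater than $n$, $N$ and $|M_1|$. The solvable group
$H_2=H_1\wr\Z/\ell\Z$ acts freely by affine maps on $M_1^\ell\oplus\Z/\ell\Z$,
in the same way as in Lemma~\ref{enlarge}. Let $m=(m_1,\dots,m_\ell,1)$, where
every element of $M_1$ occurs among the $m_i$, and let $M_2$ be the
$H_2$-submodule generated by $m$.

Since $Nm\in M_2$, the summand $\Z/\ell\Z$ lies in $M_2$. If $h$ belongs to
the $i$-th copy of $H_1$, then $\lambda_h(m)-m$ has $\lambda_h(m_i)-m_i$ in
position $i$ and zeros elsewhere. Applying cyclic shifts, we get
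$D^\ell\subseteq M_2$. Therefore $\pi(H_2)\subseteq M_2$, and $M_2$ is
invariant under the affine action. So $(H_2,M_2)$ is a free pair with
$N\ell M_2=0$, and $(H,M)$ embeds in it through the first coordinate.

By Theorem~\ref{completion}, some finite left brace $B'$ contains $(H_2,M_2)$.
Put $A_0=M_2$. Let $A_{k+1}$ be the additive subgroup of $B'$ generated by the
elements $\lambda_g(m)$, where $g$ runs over the multiplicative subgroup
generated by $A_k$. We have $A_0\subseteq A_1$, because $H_2\subseteq A_0$ and
$m$ generates the $H_2$-module $A_0$. By induction the sequence is increasing,
so it stabilizes at some additive subgroup $B$.

By construction $\lambda_a(B)\subseteq B$ for all $a\in B$. Hence
$ab=a+\lambda_a(b)\in B$ for all $a,b\in B$, and the finite set $B$ is a left
brace. It is additively generated by $\{\lambda_b(m)\mid b\in B\}$ and it
contains $(H_2,M_2)$. In particular $|B:H|\geq\ell>n$.
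\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (b) implies (a). The structure group of a finite solution is a
solvable Bieberbach group \cite{GIVdB,ESS}, and so is each of its subgroups.
Thus (a) implies (c).

Assume (c). By Lemma~\ref{free} and Theorem~\ref{completion}, the pair $(H,M)$
is contained in a finite left brace $B$ with $N(B,+)=0$. So $|B|$ and $|H|$
have the same prime divisors. Let $x_1,\dots,x_k$ generate $(B,+)$, with $k>n$
and repetitions allowed. Apply Proposition~\ref{bcj} to
$$Y=B\times\{1,\dots,k\},\qquad a(b,i)=(ab,i),\qquad\rho(b,i)=\lambda_b(x_i).$$
By Lemma~\ref{lift}, $\Gamma$ embeds in $G(Y,s)$, and
$\mathcal G(Y,s)\cong B$. This proves (a), with the statement on prime
divisors.

For (b), take $B$ and $m$ from Lemma~\ref{orbit}. Apply Proposition~\ref{bcj}
to $Y=B$, with the action by left multiplication and $\rho(b)=\lambda_b(m)$.
The permutation group acts regularly on $Y$, and $H$ has $|B:H|\geq n$ regular
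orbits. Lemma~\ref{lift} again gives an embedding.
\end{proof}

\section{Structure groups of arbitrary solutions}

Let $\Gamma$ be a group, $X$ a non-empty $\Gamma$-set and
$\pi\colon\Gamma\to\Z^{(X)}$ a $1$-cocycle. We call the affine action
$g\circ v=gv+\pi(g)$ a \emph{cubical action}. An element $g$ has a fixed point
if and only if $\pi(g)\in(g-1)\Z^{(X)}$. This happens if and only if the
coefficients of $\pi(g)$ add up to zero on each $\langle g\rangle$-orbit in
$X$. We call these sums the \emph{orbit sums} of $g$.

Cube complexes are not assumed to be locally finite or finite-dimensional, and
groups act on them by combinatorial automorphisms. We need two facts about a
CAT(0) cube complex.
\begin{enumerate}[1.]
\item Each hyperplane divides the vertices into two half-spaces. Two vertices
are separated by finitely many hyperplanes, and a geodesic of the $1$-skeleton
crosses each hyperplane at most once \cite{Sageev}.
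\item On the cubical subdivision, each automorphism of the original complex
either fixes a vertex or acts as a non-trivial translation on some bi-infinite
geodesic of the $1$-skeleton \cite{Haglund}.
\end{enumerate}

\begin{theorem}\label{infinite}
The following conditions on a group $\Gamma$ are equivalent.
\begin{enumerate}[(a)]
\item $\Gamma$ embeds in the structure group of a solution.
\item For some free group $F$, the free product $\Gamma*F$ is isomorphic to
the structure group of a solution.
\item $\Gamma$ has a free cubical action.
\item $\Gamma$ acts freely on a CAT(0) cube complex.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Left multiplication in $G(X,r)$ is a free cubical
action, so (a) implies (c).

\emph{(c) implies (b).} Let $\Gamma$ have a free cubical action on
$\Z^{(X)}$. Let $0$ and $w_i$ ($i\in I$) be representatives of the distinct
orbits. Let $\Gamma_1$ be the free product of $\Gamma$ and the free group on
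letters $t_i$ ($i\in I$), and let $X_1=\Gamma_1\times_\Gamma X\supseteq X$ be
the induced $\Gamma_1$-set. It is the disjoint union of the sets $uX$, one for
each coset $u\Gamma$. By the universal property of the free product, $\pi$
extends to a $1$-cocycle $\Gamma_1\to\Z^{(X_1)}$ with $\pi(t_i)=w_i$. The
$\Gamma_1$-orbit of $0$ then contains $\Z^{(X)}$.

We claim that this action of $\Gamma_1$ is free. A non-trivial element of
$\Gamma$ still has a non-zero orbit sum, so neither it nor its conjugates have
a fixed point. An element that is not conjugate into $\Gamma$ is conjugate to
a cyclically reduced word
$$g=\gamma_1t_{i_1}^{\epsilon_1}\cdots\gamma_mt_{i_m}^{\epsilon_m},
\qquad m\geq1,\quad\gamma_k\in\Gamma,\quad\epsilon_k=\pm1 .$$
We read the indices of the letters modulo $m$. Cyclically reduced means that
there is no $k$ with $\gamma_k=1$, $i_{k-1}=i_k$ and
$\epsilon_{k-1}=-\epsilon_k$.

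Define $u_k$ for $k\in\Z$ by $u_0=1$ and
$u_k=u_{k-1}\gamma_kt_{i_k}^{\epsilon_k}$. Then $u_{k+m}=gu_k$, and the cosets
$u_k\Gamma$ are pairwise distinct by the normal form theorem. Hence each
$\langle g\rangle$-orbit meets $u_0X\cup\dots\cup u_{m-1}X$ in at most one
point.

Put $(a_k,b_k)=(w_{i_k},0)$ if $\epsilon_k=1$, and $(a_k,b_k)=(0,w_{i_k})$ if
$\epsilon_k=-1$. Then
$\pi(t_{i_k}^{\epsilon_k})=a_k-t_{i_k}^{\epsilon_k}b_k$, and therefore
\begin{align*}
\pi(g)&=\sum_{k=1}^m\bigl(u_{k-1}(\gamma_k\circ a_k)-u_kb_k\bigr)\\
&=\sum_{k=1}^mu_{k-1}(\gamma_k\circ a_k-b_{k-1})-(g-1)b_0 .
\end{align*}
Suppose that all the orbit sums of $g$ vanish. Then $\gamma_k\circ a_k=b_{k-1}$
for every $k$. Both $a_k$ and $b_{k-1}$ are among the chosen representatives,
and $\Gamma$ acts freely. So $a_k=b_{k-1}$ and $\gamma_k=1$.

If $a_k\neq0$ for some $k$, then $\epsilon_k=1$, $\epsilon_{k-1}=-1$ and
$i_k=i_{k-1}$, so the word is not cyclically reduced. Otherwise all the $a_k$
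and all the $b_k$ vanish, which contradicts $a_k+b_k=w_{i_k}\neq0$. This
proves the claim.

Repeating the construction, we get chains
$\Gamma\leq\Gamma_1\leq\Gamma_2\leq\cdots$ and
$X\subseteq X_1\subseteq X_2\subseteq\cdots$. Their unions are $\Gamma*F$,
with $F$ free, and a set $Y$. The cubical action of $\Gamma*F$ on $\Z^{(Y)}$
is free, because any group element and any vector appear at a finite stage. It
is transitive, because $\Z^{(X_k)}$ lies in the $\Gamma_{k+1}$-orbit of $0$.
So $\Gamma*F$ is the multiplicative group of a left brace on $\Z^{(Y)}$ whose
maps $\lambda_g$ permute $Y$. By the remark after Proposition~\ref{bcj}, it is
a structure group.

\emph{(c) implies (d).} Let $\Gamma$ have a free cubical action on
$\Z^{(X)}$. If $g^k=1$ with $k\geq1$, then $(1+g+\dots+g^{k-1})\pi(g)=0$. So
the orbit sums of $g$ vanish and $g=1$. Thus $\Gamma$ is torsion-free.

The action extends to the cube complex with cubes $v+[0,1]^S$, where
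$v\in\Z^{(X)}$ and $S\subseteq X$ is finite. This complex is simply connected
and has flag links, so it is CAT(0). An element that fixes a point permutes
the finitely many vertices of some cube. Hence it has finite order, and it is
trivial.

\emph{(d) implies (c).} Pass to the cubical subdivision, which we may assume
is not a point, and let $X$ be its set of half-spaces. We use the standard
half-space cocycle (see \cite{NR}). For vertices $v$ and $v'$, put
$$[v,v']=\sum_{h\in X}\bigl(\mathbf 1_h(v')-\mathbf 1_h(v)\bigr)\,h\in\Z^{(X)}.$$
Fix a vertex $v_0$. Then $\pi(g)=[v_0,gv_0]$ is a $1$-cocycle.

Let $g\neq1$, and let $v$ be a vertex on a geodesic translated by $g$. We have
$\pi(g)=[v,gv]-(g-1)[v_0,v]$. Choose a half-space $h$ that contains $gv$ but
not $v$. The geodesic crosses the boundary of $h$ only once, so $g^kv\in h$ if
and only if $k\geq1$. Hence the coefficient of $g^{-k}h$ in $[v,gv]$ is $1$
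for $k=0$, and $0$ otherwise. So $g$ has an orbit sum equal to $1$, and the
cubical action is free.
\end{proof}

\section{Consequences and examples}

Theorem~\ref{main} gives a converse to the solvable subgroup theorem for
Garside groups.

\begin{corollary}
A solvable group embeds in a Garside group if and only if it is a Bieberbach
group.
\end{corollary}

\begin{proof}
Garside groups are torsion-free \cite{Dehornoy}, and their solvable subgroups
are finitely generated and abelian-by-finite \cite{Lee}. Conversely, the
structure group of a finite solution is a Garside group \cite{Chouraqui}, so
Theorem~\ref{main} applies.
\end{proof}

The case $N=p$ of Theorem~\ref{completion} reads as follows.

\begin{corollary}
Let $V$ be a finite vector space over $\F_p$. A subgroup $H$ of
$\mathrm{AGL}(V)$ is semiregular if and only if there are a finite vector
space $V'\supseteq V$ and a regular subgroup $B$ of $\mathrm{AGL}(V')$ such
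that every element of $H$ is the restriction of an element of $B$.
\end{corollary}

\begin{proof}
A semiregular subgroup is a $p$-group, hence solvable, and
Theorem~\ref{completion} applies. The converse is clear.
\end{proof}

\begin{example}
By a theorem of Hiller and Sah \cite{HS}, every non-cyclic finite $p$-group is
the holonomy group of a Bieberbach group with finite abelianization. By
Theorem~\ref{main}, each of these Bieberbach groups lies in the structure
group of a finite solution whose permutation group is a $p$-group. None of
these solutions is a multipermutation solution. The Hantzsche--Wendt group,
with holonomy group $(\Z/2\Z)^2$, is the case found in \cite{JO}.
\end{example}

\begin{example}
By Theorem~\ref{infinite}, structure groups of infinite solutions contain all
right-angled Artin groups, Thompson's group $F$ \cite{Farley}, and the
torsion-free simple groups of Burger and Mozes \cite{BM}. They also contain
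every Bieberbach group, solvable or not, since the cocycle $d$ of Section~4
defines a free cubical action.

On the other hand, no structure group contains the integral Heisenberg group.
Indeed, in a free cubical action each $g\neq1$ has a non-zero orbit sum, so
$\pi(g^k)$ has $\ell^1$-norm at least $|k|$. On a finitely generated group,
the norm of $\pi$ is at most a constant times the word length. But the $k$-th
power of a central element of the Heisenberg group has length $O(\sqrt{|k|})$.
\end{example}

Finally, we show that the embedding in Theorem~\ref{main} cannot always be
chosen split.

\begin{proposition}\label{quotient}
If a Bieberbach group $\Gamma$ is a homomorphic image of the structure group
of a finite solution, then its holonomy group is the multiplicative group of a
left brace.
\end{proposition}

\begin{proof}
Let $f\colon G(X,r)\to\Gamma$ be surjective, and let $S=\Soc(G(X,r))$. On $S$
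the two operations agree, and $gag^{-1}=\lambda_g(a)$ for $a\in S$. Since
$f(S)$ is abelian and normal, it lies in $\Lambda$. As $S$ has finite index in
$\Z^{(X)}$, the restriction $f|_S$ extends to an equivariant linear map
$\psi\colon\Q^{(X)}\to\Lambda\otimes\Q$.

Consider the free affine action of $\Gamma$ on $\Lambda\otimes\Q$. The
$1$-cocycles $g\mapsto f(g)\circ0$ and $g\mapsto\psi(g)$ agree on $S$. Their
difference comes from the finite group $G(X,r)/S$, so it is a coboundary. Thus
there is a point $v$ with $f(g)\circ v=v+\psi(g)$ for all $g$. Hence $\Gamma$
acts regularly on $v+A$, where $A=\psi(\Z^{(X)})\supseteq\Lambda$. It follows
that $\Gamma/\Lambda$ acts regularly by affine maps on $A/\Lambda$.
\end{proof}

Every finite group is a holonomy group \cite{AK}, and some finite $p$-groups
are not multiplicative groups of left braces \cite{Bachiller}. So there are
solvable Bieberbach groups that are not retracts of the structure group of any
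finite solution.

Two questions remain open. We do not know whether Theorem~\ref{completion}
holds for finite abelian groups of arbitrary exponent. We also do not know
whether the solution in Theorem~\ref{main}(a) can be chosen square-free, that
is, with $r(x,x)=(x,x)$ for all $x$.

\end{document}
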